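# The sharp noncommutative arithmetic–geometric mean inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0\le A_1,\dots,A_n\le I$ be operators whose mean has norm $\rho$. We prove that the average of their $n!$ products has norm at most $[\rho\,(e/2)^{1-\rho}]^n$, and that the base is optimal for every $\rho$. So the false Recht–Ré inequality becomes true for positive contractions when its exponent $n$ is replaced by $n\ln 2$, and $\ln 2$ is optimal. It follows that random reshuffling of such iterations is never asymptotically slower than independent sampling by more than a factor $1/\ln 2$. For products of $d$ out of $n$ arbitrary positive operators, we find the optimal Recht–Ré constant up to a factor $O(d^{3/2})$. The best universal constant per factor is $e/2$, and the original inequality holds asymptotically exactly when $d=o(n^{2/3})$.

## 1. Introduction

Write $(n)_d=n(n-1)\cdots(n-d+1)$. For positive operators $A_1,\dots,A_n$ on a Hilbert space and $1\le d\le n$, put
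$$
\bar A=\frac1n\sum_iA_i,\qquad P_d=\frac1{(n)_d}\sum_{i_1,\dots,i_d\text{ distinct}}A_{i_1}\cdots A_{i_d}.
$$
The expected product of $d$ samples is $\bar A^d$ with replacement and $P_d$ without replacement. Let $K(n,d)\ge1$ be the least constant such that
$$
\|P_d\|\le K(n,d)\,\|\bar A\|^d
$$
for all such families. Recht and Ré [RR] conjectured that $K(n,d)=1$, in order to explain the good performance of iterative algorithms that sample without replacement.

### Previous results

* $K(n,d)=1$ for $d\le3$ [RR, Zha], [LL, Theorems 1 and 2]. Zhong [Zho] proved that $K(n,d)=1$ whenever $n\ge2\lceil d/2\rceil^2$.
* Albar, Junge and Zhao [AJZ] proved the dimension-free bound $K(n,d)\le d^d$. For $d=n$, Cauchy's estimate applied to $(\sum z_iA_i)^n$ improves this to $n^n/n!<e^n$.
* Lai and Lim [LL] disproved the conjecture at $n=d=5$, and De Sa [DS] gave explicit counterexamples. These violations are bounded. The largest I know of come from the variant in [Zho], which gives $K(n,n)\ge e-o(1)$.
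* The conjectured inequality for $d=n$ holds when $(1-c/\sqrt n)I\le A_i\le I$, and this scale is optimal (X. Liu [XL], following [YSJ, Pe]). For projections, Sun, Luo and Ye [SLY] proved a weak version without the exponent $n$.
* Li and Sun [LS] proved that randomly permuted coordinate descent has the same order of worst-case complexity as coordinate descent with replacement.

The exponential bounds in [ZL] concern a different quantity, the average of the norms of the products.

These results leave open whether $K(n,d)$ is bounded. They also leave open how much reshuffling can lose for general positive contractions. We answer both questions.

### New results

Put $R(\rho)=\rho\,(e/2)^{1-\rho}$.

**Theorem 1.** *If $0\le A_i\le I$ and $\|\bar A\|\le\rho\le1$, then*
$$
\|P_n\|\le R(\rho)^n. \tag{1}
$$
*For every $\rho\in(0,1)$ this is sharp: for all large $n$ there are $n$ real orthogonal projection matrices with $\|\bar A\|\le\rho$ and $\|P_n\|\ge R(\rho)^ne^{-o(n)}$.*

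*In particular, all positive contractions satisfy*
$$
\|P_n\|\le\|\bar A\|^{\,n\ln2}, \tag{2}
$$
*and $\ln2$ cannot be replaced by a larger constant.*

The last assertion follows from the first two. Indeed,
$$\frac{\ln R(\rho)}{\ln\rho}=1-(1-\ln2)\frac{1-\rho}{\ln(1/\rho)}$$
is at least $\ln 2$ and tends to $\ln2$ as $\rho\to1$.

For arbitrary positive operators, define
$$
\Theta(n,d)=\frac{n^d}{(n-d+1)(n-d+3)\cdots(n+d-1)},
$$
$$
\varphi(p)=p+\tfrac{1-p}2\ln(1-p)-\tfrac{1+p}2\ln(1+p)=\sum_{k\ge1}\frac{p^{2k+1}}{2k(2k+1)}.
$$

**Theorem 2.**

(a) *For all $1\le d\le n$,*
$$\tfrac1{30}\,d^{-3/2}\,\Theta(n,d)\le K(n,d)\le2\,\Theta(n,d).$$
*Hence $\ln K(n,d)=n\varphi(d/n)+O(\ln 2d)$ uniformly.*

(b) *Always $\|P_d\|^{1/d}\le\frac e2\|\bar A\|$, and $e/2$ is the smallest constant valid for all $n$ and $d$.*

(c) *Along any sequence of pairs $(n,d)$ with $n\to\infty$, we have $K(n,d)\to1$ if and only if $d=o(n^{2/3})$. Also, $K(n,d)$ is bounded if and only if $d=O(n^{2/3})$.*

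Theorem 1 also controls the mean-square error. Let $0\le A_i\le I$ be real $N\times N$ matrices, and consider the iteration $x\leftarrow A_ix$. An epoch consists of $n$ steps. The indices are either independent and uniform, or given by a fresh uniform permutation in each epoch. Let $x_k$ be the iterate after $k$ epochs, and let $r_{\rm iid}$ and $r_{\rm RR}$ be the respective values of
$$\lim_{k\to\infty}\ \sup_{\|x_0\|=1}\big(\mathbb E\|x_k\|^2\big)^{1/k}.$$

**Corollary 3.** *On every instance, $r_{\rm RR}\le r_{\rm iid}^{\,\ln2}$. Moreover, if $\mu=\lambda_{\min}\big(\sum_i(I-A_i)\big)$, then reshuffling satisfies*
$$\mathbb E\|x_k\|^2\le\sqrt N\,2^{-\mu k}\|x_0\|^2.$$

This covers the Kaczmarz and block Kaczmarz methods for consistent systems. It also covers stochastic gradient descent on convex quadratics with a common minimizer, for all step sizes up to the inverse of the largest smoothness constant. For coordinate descent, where $\mu\le1$, the worst-case bound in [LS] is stronger. Corollary 3 compares the two rates on each instance and allows arbitrary ranks and arbitrarily large $\mu$.

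Similarly, (2) applies to conditional expectations acting on mean-zero functions. If a random-scan Gibbs sampler on $n$ coordinates has spectral gap $\gamma$, then a sweep in uniformly random order has $L^2$ norm at most $(1-\gamma)^{n\ln2}$ on such functions.

### Conventions

The constant $K(n,d)$ is the same for operators and for real matrices. To see this, note that $\langle x,P_dx\rangle$ survives compression to the span of the words of length at most $d$ applied to $x$, and that complex matrices can be regarded as real ones.

For $S\subseteq[n]$, let $P_S$ be the average of the products of $(A_i)_{i\in S}$ over all orderings, with $P_\emptyset=I$. It is self-adjoint, and
$$
|S|\,P_S=\sum_{i\in S}A_iP_{S\setminus i}=\sum_{i\in S}P_{S\setminus i}A_i. \tag{3}
$$

Let $\operatorname{nr}(T)=\sup_{\|x\|=1}|\langle x,Tx\rangle|$ be the numerical radius, taken over complex vectors. We use two classical inequalities.

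* **Berger's inequality** (see [Pea]): $\operatorname{nr}(T^k)\le\operatorname{nr}(T)^k$. Consequently $\|T^k\|\le2\operatorname{nr}(T)^k$.
* **Markov's inequality:** a real polynomial $f$ of degree at most $k$ satisfies $|f'(0)|\le(2k^2/\ell)\max_{[0,\ell]}|f|$.

## 2. The upper bound for contractions

Assume $0\le A_i\le I$ and $\|\bar A\|\le\rho$, where $0<\rho\le1$. Define
$$
Z(w)=\begin{cases}(1+w)^\rho,&0\le w\le1,\\ 2^\rho e^{\rho(\sqrt w-1)},&w\ge1.\end{cases}
$$

**Lemma 4.** *For every unit vector $x$ and every $w\ge0$,*
$$F(w):=\sum_{S\subseteq[n]}w^{|S|}\|P_Sx\|^2\le Z(w)^n.$$

*Proof.* Write $x_S=P_Sx$. The following sums run over pairs $(S,i)$ with $i\notin S$. By (3),
$$
W:=wF'(w)=\sum w^{|S|+1}\|x_{S\cup i}\|^2=\sum w^{|S|+1}\langle x_{S\cup i},A_ix_S\rangle.
$$
Put
$$
X=\sum w^{|S|}\langle x_S,A_ix_S\rangle,\qquad Y=\sum w^{|S|+1}\langle x_{S\cup i},A_ix_{S\cup i}\rangle.
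$$
Every pair consisting of a set and an index occurs exactly once in $X+Y$. Hence $X+Y\le n\rho F$. Since $A_i\le I$, we have $Y\le W$. Since $A_i\ge0$, the Cauchy–Schwarz inequality gives $W\le\sqrt{wXY}$.

For $w\le1$ it follows that
$$
2W\le wX+Y=w(X+Y)+(1-w)Y\le wn\rho F+(1-w)W.
$$
Thus $F'/F\le n\rho/(1+w)$. For $w\ge1$ we use $W\le\sqrt w\,(X+Y)/2$, which gives $F'/F\le n\rho/(2\sqrt w)$. Now integrate from $F(0)=1$. ∎

*Proof of (1).* Cutting a random ordering after $m$ factors shows that $P_n$ is the average of $P_{S^c}P_S$ over the sets of size $m$. This holds for every $m$, so $2^nP_n=\sum_SP_{S^c}P_S$. By Cauchy–Schwarz,
$$
2^n|\langle x,P_nx\rangle|\le w^{-n/2}\sum_S w^{|S^c|/2}\|x_{S^c}\|\cdot w^{|S|/2}\|x_S\|\le w^{-n/2}F(w).
$$
Take $w=\rho^{-2}$ and use $\frac\rho2Z(\rho^{-2})=R(\rho)$. ∎

*Proof of Corollary 3.* Let $T_k$ be the random product over $k$ epochs. Then $\mathbb E\,T_k\otimes T_k=\Psi^k$, where $\Psi$ is
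$$
\Big(\frac1n\sum_iA_i\otimes A_i\Big)^n\quad\text{or}\quad P_n(A_1\otimes A_1,\dots,A_n\otimes A_n),
$$
respectively. Both are self-adjoint on the space of matrices with the Hilbert–Schmidt inner product. For a unit vector $x$,
$$\mathbb E\|T_kx\|^2=\langle I,\Psi^k(xx^{\mathsf T})\rangle\le\sqrt N\|\Psi\|^k.$$
Conversely, $\|\Psi\|^k\le\mathbb E\|T_k\|^2\le N\sup_{\|x\|=1}\mathbb E\|T_kx\|^2$. So each rate equals the corresponding $\|\Psi\|$.

The operators $A_i\otimes A_i$ are positive contractions, so (2) gives the first claim. Since $A_i\otimes A_i\le A_i\otimes I$, their mean has norm at most $\rho=1-\mu/n$. The second claim follows from (1) and $R(\rho)\le2^{-(1-\rho)}$. ∎

## 3. The upper bounds in Theorem 2

Let $E=\bigoplus_mE_m$ have orthonormal basis $(\mathbf 1_S)_{S\subseteq[n]}$, graded by $m=|S|$. Define $u_i\mathbf 1_S=\mathbf 1_{S\cup i}$ for $i\notin S$, and $u_i\mathbf 1_S=0$ otherwise. The $u_i$ commute, $u_i^2=0$, and $\operatorname{nr}(u_i)=\frac12$.

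Put $U=\sum_iu_i$. If $\xi_m$ is the normalized sum of the basis vectors of $E_m$, then
$$U\xi_m=\sqrt{(m+1)(n-m)}\,\xi_{m+1}.$$

**Lemma 5.** *For every unit vector $\xi\in\operatorname{span}\{\xi_m\}$,*
$$K(n,d)\,|\langle\xi,U^d\xi\rangle|\le(n/2)^d.$$

*Proof.* Let $A_i\ge0$ with $\|\bar A\|\le1$, and put $T=\sum_iA_i\otimes u_i$. For $|z|=1$,
$$\operatorname{Re}(zT)=\sum_iA_i\otimes\operatorname{Re}(zu_i)\le\tfrac12\sum_iA_i\otimes I\le \tfrac n2I.$$
So $\operatorname{nr}(T)\le n/2$. Words with a repeated index vanish, and therefore
$$T^d=d!\sum_{|S|=d}P_S\otimes\prod_{i\in S}u_i.$$
Since $\xi$ is invariant under permutations,
$$\langle x\otimes\xi,T^d(x\otimes\xi)\rangle=\langle x,P_dx\rangle\langle\xi,U^d\xi\rangle.$$
Apply Berger's inequality, and recall that $P_d$ is self-adjoint. ∎

Taking $\xi=(\xi_k+\xi_{k+d})/\sqrt2$ with $k=\lfloor(n-d)/2\rfloor$ gives
$$
K(n,d)\le\frac{2\,(n/2)^d}{\prod_{l=1}^d\sqrt{(k+l)(n-d-k+l)}}\le2\,\Theta(n,d). \tag{4}
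$$

Next let $M\ge2$ be an integer with $Md<n/2$, and take $\xi=M^{-1/2}\sum_{l=0}^{M-1}\xi_{\lfloor n/2\rfloor+ld}$. On the levels involved, $(m+1)(n-m)\ge n^2/4-M^2d^2$. Hence
$$
K(n,d)\le\frac M{M-1}\Big(1-\frac{4M^2d^2}{n^2}\Big)^{-d/2}. \tag{5}
$$

## 4. A construction of examples

All our lower bounds come from one construction, which turns averages without replacement into powers of a tridiagonal matrix. It uses the classical harmonic multilinear polynomials [FM], which also appear in Zhong's proof of his upper bound. The case $L=1$ contains the counterexamples of [DS, Zho].

Fix $1\le L\le n/2$ and write $N_j=n-2j$. Choose real numbers $\alpha_j$ for $0\le j\le L$, and $\beta_j,\gamma_j$ for $0\le j<L$. Parameters with other indices are zero. Put
$$
B_j=\begin{pmatrix}\alpha_j&\beta_j\\ \beta_j&\gamma_j\end{pmatrix}\quad(j<L),\qquad \pi_j=\frac{j(N_j+2)}{n(N_j+1)}.
$$
Let $J$ be the tridiagonal matrix indexed by $0,\dots,L$ with $J_{jj}=a_j$, $J_{j+1,j}=b_j$ and $J_{j,j+1}=-b_j$, where
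$$
a_j=\frac{(n-j+1)\alpha_j-j\gamma_{j-1}}{N_j+1},\qquad b_j=\beta_j\sqrt{\frac{(j+1)(n-j+1)}{N_j^2-1}}. \tag{6}
$$

**Proposition 6.** *There are real symmetric matrices $A_1,\dots,A_n$ and a unit vector $x$ with the following properties.*

(i) *Each eigenvalue of each $A_i$ is $\alpha_L$ or an eigenvalue of some $B_j$.*

(ii) *The eigenvalues of $\bar A$ are $(1-\pi_j)\alpha_j+\pi_j\gamma_{j-1}$ for $0\le j\le L$.*

(iii) *For $m\le n$, $\langle x,P_mx\rangle=(J^m)_{00}$.*

(iv) *For $m\le n/2$,*
$$\sum_{|S|=m}\|P_Sx\|^2=\binom nm\sum_{j\le\min(L,m)}\frac{(n-m)_j}{(m)_j}\,\big((J^m)_{j0}\big)^2.$$

*Proof.* **The space.** Use the real space $E$ of Section 3. Put $D=U^*$ and $\sigma_i=I-2u_iu_i^*$. Then
$$
[D,u_i]=\sigma_i,\qquad[D,\sigma_i]=-2u_i^*,\qquad u_i\sigma_i=u_i,\qquad[D,U]=n-2m\ \text{ on }E_m.
$$
Let $H_j=E_j\cap\ker D$, let $H=\bigoplus_{j\le L}H_j$, and let $x=\mathbf 1_\emptyset$. The last relation shows that $U$ is injective on $E_m$ for $m<n/2$. Thus $\dim H_j=\binom nj-\binom n{j-1}$. It also gives, for $h\in H_j$,
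$$
DU^kh=k(N_j-k+1)U^{k-1}h,\qquad\|U^kh\|^2=k!\,(N_j)_k\,\|h\|^2. \tag{7}
$$

Let $v_i$ be the compression of $u_i$ to $H$. Since $u_i^*$ commutes with $D$, we have $v_i^*=u_i^*|_H$. For $h\in H_j$ with $j<L$, and $N=N_j$,
$$
v_ih=u_ih-\frac{U\sigma_ih}{N}-\frac{U^2u_i^*h}{N(N+1)}. \tag{8}
$$
Indeed, the two subtracted terms are orthogonal to $\ker D$. The right side lies in $\ker D$ because
$$
Du_ih=\sigma_ih,\qquad DU\sigma_ih=N\sigma_ih-2Uu_i^*h,\qquad DU^2u_i^*h=2(N+1)Uu_i^*h.
$$

Put $c_j=(N_j+1)/(N_j+2)$. Taking the inner product of (8) with $u_ih$ gives
$$
\|v_ih\|^2=\Big(1-\frac1N\Big)\|h\|^2-\Big(1-\frac2{N(N+1)}\Big)\|u_i^*h\|^2=c_{j+1}\Big(\|h\|^2-\frac{\|v_i^*h\|^2}{c_j}\Big).
$$
Define $t_i=c_{j+1}^{-1/2}v_i$ on $H_j$ for $j<L$, and $t_i=0$ on $H_L$. Then $t_i^2=0$, and $t_i^*t_i+t_it_i^*=I$ on $H_j$ for $j<L$. So $t_i$ is a partial isometry whose initial and final spaces are orthogonal.

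**The matrices.** For $h\in H_j$, define
$$
A_ih=\alpha_j(I-t_it_i^*)h+\gamma_{j-1}t_it_i^*h+\beta_jt_ih+\beta_{j-1}t_i^*h.
$$
On $t_i^*t_iH_j\oplus t_iH_j$, this operator is a direct sum of copies of $B_j$. On the remaining space $(I-t_it_i^*)H_L$ it equals $\alpha_L$. This proves (i). Also $\sum_it_i^*=0$, and $\sum_it_it_i^*=j/c_j=n\pi_j$ on $H_j$. This proves (ii).

**The recurrence.** Multiplying (8) by $u_i$ gives
$$u_iv_ih=-\frac{Uu_ih}{N}-\frac{U^2u_iu_i^*h}{N(N+1)}.$$
Apply this to $h$ and to $u_i^*h$, and use $\sum_iu_iu_i^*=j$ on $E_j$. For $h\in H_j$ we obtain
$$
\sum_iu_it_i^*h=\frac{j}{\sqrt{c_j}}\,h,\qquad
\sum_iu_it_it_i^*h=-\frac{j}{N_j+1}\,Uh,\qquad
\sum_iu_it_ih=-\frac{(n-j+1)\,U^2h}{N_j(N_j+1)\sqrt{c_{j+1}}}, \tag{9}
$$
where the last identity requires $j<L$.

Define $\Phi_m:H\to E_m$ by $\Phi_mh=m!\sum_{|S|=m}\langle x,P_Sh\rangle\mathbf 1_S$. By (3),
$$\Phi_{m+1}=\sum_iu_i\Phi_mA_i.$$
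Put $\lambda_0=1$ and $\lambda_{j+1}=\lambda_j\sqrt{(j+1)N_j(N_j+1)/(n-j+1)}$. Suppose that $\Phi_m=\lambda_jg_jU^{m-j}$ on each $H_j$, with $g_j=0$ for $j>m$. Then (9) and (6) give
$$\Phi_{m+1}=\lambda_j\,(a_jg_j+b_{j-1}g_{j-1}-b_jg_{j+1})\,U^{m+1-j}\quad\text{on }H_j.$$
By induction,
$$
\Phi_m=\lambda_j\,(J^m)_{j0}\,U^{m-j}\quad\text{on }H_j, \tag{10}
$$
and $\Phi_m=0$ on $H_j$ for $j>m$.

The case $j=0$ proves (iii). For (iv), compare squared Hilbert–Schmidt norms in (10). The left side gives $m!^2\sum_{|S|=m}\|P_Sx\|^2$. On the right, use (7) and the identity $\lambda_j^2\dim H_j=n!/(n-2j)!$, which follows by induction on $j$. ∎

*Example.* Take $n=5$, $L=1$, $\alpha_0=1$, $\alpha_1=4y/3$ and $\gamma_0=\beta_0^2=4(1-y)$, with $0\le y\le1$. Then $A_i\ge0$, $\bar A=I$, and
$$(J^5)_{00}=y^2(512y^2-560y+75)/27.$$
The minimum is approximately $-144.6488/120$, the value found in [LL] by semidefinite programming.

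## 5. Proof of Theorem 2

### Part (a)

The upper bound is (4), and the case $d=1$ is trivial.

Let $d=2L+1\ge3$. Put $\kappa_j=n/(2(n-2j))$ and choose
$$
\alpha_j=\frac{\kappa_j(N_j+1)}{n-j+1},\qquad\gamma_j=\frac{\kappa_j(N_j-1)}{j+1},\qquad\beta_j=\sqrt{\alpha_j\gamma_j}.
$$
Then $A_i\ge0$. Moreover $(1-\pi_j)\alpha_j=\frac12$ for all $j$, and $\pi_j\gamma_{j-1}=\frac12$ for $j\ge1$. So $\|\bar A\|=1$.

Let $\Delta=\operatorname{diag}(\kappa_0,\dots,\kappa_L)$. Let $V$ be the shift $e_j\mapsto e_{j+1}$, $e_L\mapsto0$. By (6),
$$
J=(I+V)\Delta(I-V^{\mathsf T}),\qquad\text{while}\qquad(I-V^{\mathsf T})(I+V)=V-V^{\mathsf T}+e_Le_L^{\mathsf T}.
$$
Hence $(J^d)_{00}=e_0^{\mathsf T}\Delta\big[(V-V^{\mathsf T}+e_Le_L^{\mathsf T})\Delta\big]^{2L}e_0$. A walk of $2L$ steps from $0$ to $0$ has no time to use the loop at $L$. Therefore
$$
(J^d)_{00}=(-1)^L\sum_{\text{Dyck paths}}\ \prod_{t=0}^{2L}\kappa_{j_t}. \tag{11}
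$$
Here a Dyck path is a nonnegative walk $(j_t)$ with steps $\pm1$ and $j_0=j_{2L}=0$. There is no cancellation in (11).

To estimate this sum, consider all walks from $0$ with $r$ up-steps and $s$ down-steps. For $\nu>r$,
$$
\sum_{\text{walks}}\ \prod_{t=0}^{r+s}\frac1{\nu-j_t}=\binom{r+s}r\prod_{l=-s}^r\frac1{\nu-l}.
$$
This follows by induction on removing the last step, since
$$r(\nu-r)+s(\nu+s)=(r+s)(\nu-r+s).$$
Take $r=s=L$ and $\nu=n/2$. Then the sum of $\prod_t\kappa_{j_t}$ over all walks of length $2L$ from $0$ to $0$, allowing negative heights, equals $2^{-d}\binom{2L}L\Theta(n,d)$.

Now use the standard cyclic shift: rotate each such walk to start at its first minimum, and translate it up to start at $0$. The result is a Dyck path, and the map is at most $2L$-to-one. The weight does not decrease, because $\kappa_j$ increases with $j$. Since $\binom{2L}L\ge4^L/(2\sqrt L)$, we get
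$$
K(n,d)\ge\frac{2^{-d}}{2L}\binom{2L}L\Theta(n,d)\ge(2d)^{-3/2}\,\Theta(n,d).
$$

Now let $d$ be even. Take $n-1$ positive operators whose mean has norm at most $1$, and append $A_n=tI$. The values of $P_d$ at $t=n/d$ and $t=0$ differ by $P_{d-1}(A_1,\dots,A_{n-1})$. The two means have norms at most $1+1/d$ and $1$. Thus
$$K(n-1,d-1)\le(e+1)K(n,d).$$
Also $\Theta(n-1,d-1)\ge(1-1/n)^{d-1}\Theta(n,d)\ge\Theta(n,d)/e$. Since $2^{3/2}e(e+1)<30$, the lower bound follows.

Finally, the midpoint rule gives
$$
\ln\Theta(n,d)=-\frac12\int_{n-d}^{n+d}\ln\frac yn\,dy+O(1)=n\varphi(d/n)+O(1),
$$
because the error on the $l$-th interval of length $2$ is $O(l^{-2})$.

### Part (b)

For $d\le3$ we have $K(n,d)=1$ by [LL]. For $n=d$, the first inequality in (4) gives $K(d,d)\le2(d/2)^d/d!\le(e/2)^d$.

Pairing opposite factors shows that $\Theta(n,d)$ is nonincreasing in $n$. So for $n>d\ge4$, Stirling's bound gives
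$$
K(n,d)\le2\,\Theta(d+1,d)=\frac{2\,(d+1)^{d+1}}{2^d\,(d+1)!}\le\frac{2e}{\sqrt{2\pi(d+1)}}\Big(\frac e2\Big)^d\le\Big(\frac e2\Big)^d.
$$
Optimality follows from (a), since $\varphi(1)=\ln(e/2)$.

### Part (c)

The series for $\varphi$ gives $p^3/6\le\varphi(p)\le p^3$. So by (a), $K(n,d)$ is bounded if $d^3/n^2$ is bounded. If $d^3/n^2\to0$, then (5) gives $\limsup K(n,d)\le M/(M-1)$ for every $M$, and hence $K(n,d)\to1$.

Both converses follow, by passing to subsequences, from this claim:
$$
\text{if } d^3/n^2\ge\theta>0 \text{ along the sequence, then }\liminf K(n,d)\ge e^{\theta/400}.
$$
By (a), $K(n,d)\to\infty$ along terms with $d>n^{3/4}$. So assume $d\le n^{3/4}$, and let $L=\lfloor\theta n/(100d)\rfloor$. Then
$$
L\to\infty,\qquad L\le\frac{d^2}{100n}=o(d),\qquad L^2=O(d),\qquad \frac{Ld^2}{n^2}\to0.
$$
Put $z=1+L/(4n)$, $\nu=\pi z/d$ and $\omega=(\nu^2+(4n)^{-2})^{1/2}$. Prescribe
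$$
a_j=1+\frac j{2n},\qquad b_j=\omega\sqrt{(j+1)(L-j)},\qquad\gamma_j=\tfrac12,
$$
and solve (6) for $\alpha_j$ and $\beta_j$. This gives $1-o(1)\le\alpha_j\le1$ and $\beta_j^2\le\omega^2Ln\le\pi^2/100+o(1)$. So for large $n$ we have $A_i\ge0$ and $\|\bar A\|\le1$.

The matrix $J-I$ is the action, as a derivation on the $L$-th symmetric tensor power, of
$$X=\begin{pmatrix}0&-\omega\\ \omega&1/(2n)\end{pmatrix}.$$
Thus $(e^{tJ})_{00}=e^t\big((e^{tX})_{00}\big)^L$. The eigenvalues of $X$ are $1/(4n)\pm\mathrm i\nu$, and
$$
(e^{tX})_{00}=e^{t/(4n)}\big(\zeta e^{\mathrm i\nu t}+\bar\zeta e^{-\mathrm i\nu t}\big),\qquad\zeta=\frac12+\frac{\mathrm i}{8n\nu}.
$$
Differentiating $d$ times at $t=0$ gives
$$
(J^d)_{00}=z^d\sum_{k=0}^L\binom Lk\zeta^k\bar\zeta^{L-k}\Big(1+\frac{\mathrm i\pi(2k-L)}d\Big)^d.
$$
Since $L^2=O(d)$, the last factor equals $(-1)^L+O((2k-L)^2/d)$. As $\zeta+\bar\zeta=1$, the sum equals $(-1)^L+O(|2\zeta|^LL/d)$. Here $|2\zeta|^L=\exp(O(Ld^2/n^2))\to1$. So $|(J^d)_{00}|=(1+o(1))z^d\to e^{\theta/400}$, which proves the claim. ∎

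## 6. Sharpness in Theorem 1

Fix $\rho\in(0,1)$ and write $R=R(\rho)$ and $s_*=(1-\rho)/2$. We construct a matrix $J$ for which an entry $(J^{\lfloor n/2\rfloor})_{j0}$ has size $R^{n/2}e^{o(n)}$. A small perturbation at position $j$ then returns this entry to position $0$. All error terms below are uniform in the matrix indices.

### Step 1. The limiting parameters

For $0\le s\le s_*$, put $v=1-2s\in[\rho,1]$ and $r=\sqrt{v^2-\rho^2}$. Define $s_0\in(0,s_*)$ by $2s_0(1-s_0)=\rho(1-\rho)$. Then $s_0<\min(\rho,1-\rho)$, and $r=1-\rho$ at $s=s_0$. Define four functions of $s$:

| | $0\le s\le s_0$ | $s_0\le s\le s_*$ |
|---|---|---|
| $\alpha$ | $(\rho-s)/v$ | $\rho(v+\rho)/(2v(1-s))$ |
| $\gamma$ | $(1-\rho-s)/v$ | $\rho(v-\rho)/(2vs)$ |
| $p$ | $(1-s)\gamma/v$ | $r(v+r)/(2v^2)$ |
| $q$ | $s\alpha/v$ | $r(v-r)/(2v^2)$ |

Put $a=((1-s)\alpha-s\gamma)/v$. Direct substitution gives
$$
(1-s)\alpha+s\gamma=\rho,\qquad\alpha+\gamma=\min\Big\{1,\frac{\rho(1-\rho)}{2s(1-s)}\Big\}, \tag{12}
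$$
$$
p-q=1-a,\qquad pq=\frac{s(1-s)\alpha\gamma}{v^2},\qquad a^2+4pq=\frac{\rho^2}{v^2}\le1. \tag{13}
$$
These relations determine the four nonnegative functions, so the functions are continuous at $s_0$. Also $\alpha>0$ throughout, and $q(0)=p(s_*)=0$.

We have $p>q>0$ on $(0,s_*)$. This is clear on the second interval. On the first, $v^2(p-q)=1-\rho-2s(1-s)\ge(1-\rho)^2$.

We claim that
$$
\int_0^{s_*}\ln\frac pq\,ds=-\ln R. \tag{14}
$$
With $v_0=1-2s_0$, the left side is
$$
\int_0^{s_0}\ln\frac{(1-s)(1-\rho-s)}{s(\rho-s)}\,ds+\int_\rho^{v_0}\operatorname{arccosh}\frac v\rho\,dv.
$$
Differentiate in $\rho$. The boundary terms at $s_0$ cancel, and the one at $v=\rho$ vanishes. Since $(\rho-s_0)(1-\rho-s_0)=\rho(1-\rho)/2$, the derivative is
$$
-\ln\frac{\rho(1-\rho)}{(\rho-s_0)(1-\rho-s_0)}-\frac{\sqrt{v_0^2-\rho^2}}\rho=-\ln2-\frac{1-\rho}\rho.
$$
This is also the derivative of $-\ln R(\rho)$. Both sides of (14) tend to $0$ as $\rho\to1$, so (14) holds.

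### Step 2. The matrix $J$ and its realizations

Let $L=\lceil s_*n\rceil-1$. For $0\le j<L$, put $p_j=p((j+1)/n)$ and $q_j=q((j+1)/n)$. Put $p_L=q_{-1}=0$. Define $J$ by
$$
a_j=1-p_j+q_{j-1}=a(j/n)+o(1),\qquad b_j=\sqrt{p_jq_j}.
$$

Let $h_0=1$ and $h_{j+1}=h_j\sqrt{p_j/q_j}$. Then the row vector $h$ satisfies $hJ=h$ exactly. The function $\ln(p/q)$ is continuous apart from a logarithmic singularity at $0$. Therefore
$$
h_j^2=\exp\Big(n\int_0^{j/n}\ln\frac pq\,ds+o(n)\Big). \tag{15}
$$

For a complex unit vector $y$, the real part of $\langle y,Jy\rangle$ is $\sum a_j|y_j|^2$. Its imaginary part has modulus at most $\sum(b_{j-1}+b_j)|y_j|^2$. So (13) gives
$$
\operatorname{nr}(J)\le\max_j\sqrt{a_j^2+(b_{j-1}+b_j)^2}\le1+o(1). \tag{16}
$$

For any $n'=n+o(n)$, Proposition 6 realizes this same matrix $J$ with $n'$ operators satisfying
$$
0\le A_i\le(1+o(1))I,\qquad\|\bar A\|=\rho+o(1). \tag{17}
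$$
To see this, first put $\gamma_j=\gamma((j+1)/n)$ and solve (6), with $n'$ in place of $n$. By (13), the solution has $\alpha_j=\alpha(j/n)+o(1)$ and $\beta_j^2=\alpha_j\gamma_j+o(1)$.

Now add a number $\varepsilon_n>0$ to every $\gamma_j$ and solve again. Each $\beta_j$ is unchanged, and each $\alpha_j$ increases by an amount between $0$ and $\varepsilon_n$. Since $\min\alpha>0$, some sequence $\varepsilon_n\to0$ makes every $B_j$ positive semidefinite. Then (17) follows from (12) and Proposition 6(i), (ii).

The same argument applies if one diagonal entry of $J$ is increased by at most $1/n$. Dividing the $A_i$ by a factor $1+o(1)$ turns (17) into the hypotheses of Theorem 1. This changes their products by a factor $e^{o(n)}$.

### Step 3. The size of the entries of $J^m$

Put $\Gamma=R^{n/2}$ and $m_0=\lfloor n/2\rfloor$. Apply Lemma 4 and Proposition 6(iv) to the realization with $n'=n$. For $m\le n/2$ and $w>0$,
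$$
\binom nm\sum_{j\le\min(L,m)}\frac{(n-m)_j}{(m)_j}\big((J^m)_{j0}\big)^2\le e^{o(n)}Z(w)^nw^{-m}. \tag{18}
$$
Taking $m=m_0$ and $w=\rho^{-2}$ gives $\|J^{m_0}e_0\|\le\Gamma e^{o(n)}$.

Since $hJ=h$, we have $\sum_jh_j(J^{m_0})_{j0}=1$. Fix an index $j=j(n)$ with $h_j|(J^{m_0})_{j0}|\ge1/(L+1)$, and write
$$g_m=(J^m)_{j0}\qquad(m\ge0).$$
By (14) and (15), $h_j\le\Gamma^{-1}e^{o(n)}$. Hence
$$
|g_{m_0}|\ge\Gamma e^{-o(n)}. \tag{19}
$$
The bound on $\|J^{m_0}e_0\|$ also gives $h_j\ge\Gamma^{-1}e^{-o(n)}$. Since $p>q$ on $(0,s_*)$, this forces $j/n\to s_*$.

For later times, (16) and Berger's inequality give
$$
|g_m|\le\Gamma e^{\varepsilon'_nm}\quad\text{for all }m\ge m_0,\qquad\text{where }\varepsilon'_n\to0. \tag{20}
$$

For earlier times, we claim that for each $\delta\in(0,\frac14)$ there is $c\in(0,1]$ such that, for large $n$,
$$
|g_m|\le\Gamma e^{-cn}\quad\text{for all }m\le(\tfrac12-\delta)n. \tag{21}
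$$
If $m<j$, then $g_m=0$. Otherwise put $t=m/n$, and choose $w=w(t)$ in (18) to solve $wZ'(w)/Z(w)=t$. Explicitly, $w(t)=t/(\rho-t)$ for $t\le\rho/2$, and $w(t)=4t^2/\rho^2$ for $t\ge\rho/2$. Stirling's formula gives
$$g_m^2\le\exp\big(n\psi(\max(t,s_*))+o(n)\big),$$
where $\psi$ is the continuous function on $[s_*,\frac12]$ defined by
$$
\psi(t)=\ln\frac{Z(w(t))}{w(t)^t}+t\ln t+(1-t)\ln(1-t)+\int_0^{s_*}\ln\frac{t-s}{1-t-s}\,ds.
$$
We have $\psi(\frac12)=\ln R$. With $y=t-s_*$,
$$
\psi'(t)=\ln\frac{t^2/w(t)}{y(\rho-y)}.
$$
The numerator equals $t'(\rho-t')$, where $t'=\min(t,\rho/2)$. For $s_*<t<\frac12$ we have $0<y<t'$, so $\psi'(t)>0$. This proves (21).

### Step 4. A large convolution coefficient

Fix $\delta$ and $c$ as in (21). Put $y_m=g_me^{-cm}$ and $\Lambda=\max_m|y_m|$. By (19), $\Lambda\ge\Gamma e^{-cn/2-o(n)}$. Then (20) and (21) give, for large $n$,
$$
\sum_{|m-n/2|>\delta n}|y_m|\le\Lambda e^{-c\delta n+o(n)},\qquad\sum_m|y_m|\le2n\Lambda.
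$$
Write $(y*y)_k=\sum_{m=0}^ky_my_{k-m}$. Cauchy's estimate gives
$$
\sum_k|(y*y)_k|\ge\max_{|z|=1}\Big|\sum_my_mz^m\Big|^2\ge\Lambda^2.
$$
By the preceding two bounds, the terms with $|k-n|>2\delta n$ contribute $o(\Lambda^2)$ to the left side. So some $k$ with $|k-n|\le2\delta n$ satisfies
$$
|(g*g)_k|=e^{ck}|(y*y)_k|\ge\Gamma^2e^{-2\delta n-o(n)}.
$$
Letting $\delta\to0$ sufficiently slowly, we obtain $k=n+o(n)$ with
$$
|(g*g)_k|\ge R^ne^{-o(n)}. \tag{22}
$$

### Step 5. The perturbation

Consider the polynomial
$$f(\eta)=\big((J+\eta\,e_je_j^{\mathsf T})^{k+1}\big)_{00}.$$
Conjugation by $\operatorname{diag}((-1)^l)$ carries $J$ to $J^{\mathsf T}$, so $(J^m)_{0j}=(-1)^jg_m$. Therefore $f'(0)=(-1)^j(g*g)_k$. By (22) and Markov's inequality, some $\eta\in[0,1/n]$ satisfies $|f(\eta)|\ge R^ne^{-o(n)}$.

Realize $J+\eta\,e_je_j^{\mathsf T}$ with $n'=k+1$ operators as in Step 2, and rescale. By Proposition 6(iii), we obtain positive contractions with
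$$\|\bar A\|\le\rho,\qquad\|P_{n'}\|\ge R^{n'}e^{-o(n')}.$$
Since $n'=n+o(n)$, appending $o(n)$ copies of $\rho I$ gives such a family for every sufficiently large number of operators.

### Step 6. Projections

Take such a family of $n$ matrices on a space $H$. Rescale it so that $\|\bar A\|\le\rho-1/n$, which changes $P_n$ by a bounded factor. Define isometries $V_i:H\to H\oplus H^n$ by
$$
V_ih=\big(A_i^{1/2}h;\ 0,\dots,0,(I-A_i)^{1/2}h,0,\dots,0\big),
$$
with $(I-A_i)^{1/2}h$ in position $i$. Then $Q_i=V_iV_i^*$ is an orthogonal projection, and
$$V_i^*V_l=A_i^{1/2}A_l^{1/2}+\delta_{il}(I-A_i).$$
So the compression of $Q_{i_1}\cdots Q_{i_n}$ to the first summand is $A_{i_1}\cdots A_{i_n}$ whenever the indices are distinct. Hence $\|P_n(Q)\|\ge\|P_n(A)\|$. Also
$$
\Big\|\sum_iQ_i\Big\|=\big\|(V_i^*V_l)_{i,l}\big\|\le\Big\|\sum_iA_i\Big\|+1\le n\rho.
$$
This completes the proof of Theorem 1. ∎

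## 7. Remaining questions

The exponent $\ln2$ is optimal for the expected product. I do not know whether it is optimal in the mean-square comparison of Corollary 3. Theorem 2 leaves a gap of order $d^{3/2}$ between the upper and lower bounds. Finally, the examples establishing the sharp constants have dimension exponential in $n$, so better bounds may hold in low dimension.
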